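\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathop{\mathbb E}}
\newcommand{\floor}[1]{\lfloor #1\rfloor}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\title[Short polynomial averages via factorial moduli]{Polynomial Ergodic Averages Along Short Intervals via Factorial Moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the $L^p$ variational estimate of Fragkos, Mousavi and Stokolosa for polynomial ergodic averages over intervals $(N,N+N^c]$ with doubly lacunary starting times. It uses Weyl's inequality, the variational inequality for Birkhoff averages, and interpolation. No major arc approximation, Ionescu--Wainger theorem or singular integral estimate is needed. The proof works for every $c\in(0,1)$, so the restriction $c>(d-1)/d$ for orbits of degree $d$ is unnecessary.
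\end{abstract}
\maketitle

\section{Introduction}

Bourgain extended Birkhoff's pointwise theorem \cite{Birkhoff} to averages along polynomial times, for functions in $L^p$ with $p>1$ \cite{B88,B89}. His theorem now has variational forms \cite{Krause,MST,KMSZ}, whose proofs rest on the circle method. If the interval of averaging moves away from the origin, almost-everywhere convergence can fail even for linear times. Bellow, Jones and Rosenblatt determined when this happens \cite{BJR}.

The averages considered here have both features. Let $(X,\mathcal B,\mu,T)$ be an invertible measure-preserving system with $\mu$ $\sigma$-finite. For $P\in\Z[t]$ of degree $d\geq2$ and $0<c<1$, put
\[
A_N^{P,c}f(x):=\frac1{\floor{N^c}}\sum_{h=1}^{\floor{N^c}}f\bigl(T^{P(N+h)}x\bigr).
\]
Fragkos, Mousavi and Stokolosa \cite[Theorem 1]{FMS} proved that, when $c>(d-1)/d$, the $\rho$-variation of these averages along
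\[
\mathbb D_\lambda:=\{\lambda^{\lambda^k}:k\in\N\},\qquad \lambda\in\N,
\]
is bounded on $L^p$ for all $1<p<\infty$ and $\rho>2$. They approximate the multiplier on major arcs, establish maximal, variational and singular integral bounds for a model on the real line, and return to the integers through the seminorm Ionescu--Wainger theorem of Kosz, Mirek, S{\l}omian and Zhang \cite{KMSZ}. They also suggest that the threshold $(d-1)/d$ may be sharp.

We prove their theorem by a direct argument, in which no threshold appears.

\begin{theorem}\label{t:main}
Let $P\in\Z[t]$ have degree $d\geq2$, and let $0<c<1$, $\lambda>1$, $1<p<\infty$ and $\rho>2$. Suppose that the integers $N_k$ satisfy
\begin{equation}\label{e:growth}
N_1\geq2,\qquad N_{k+1}\geq N_k^{\lambda}\quad(k\in\N).
\end{equation}
Then, for every $f\in L^p(X)$,
\[
\bigl\|\mathcal V^\rho\bigl(A_{N_k}^{P,c}f:k\in\N\bigr)\bigr\|_{L^p(X)}
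\lesssim_{p,\rho,P,c,\lambda}\|f\|_{L^p(X)}.
\]
Consequently $A_{N_k}^{P,c}f$ converges almost everywhere as $k\to\infty$.
\end{theorem}

For an integer $\lambda\geq2$ the elements of $\mathbb D_\lambda$ satisfy $N_{k+1}=N_k^\lambda$, and $\mathbb D_1$ is a single point. Thus Theorem~\ref{t:main} contains \cite[Theorem 1]{FMS}. The other two theorems of \cite{FMS} are negative results, which we neither use nor reprove. They show that convergence fails in $L^1$ for monomial orbits, and that it fails even for indicator functions when $\log N_{k+1}/\log N_k\to1$.

Here is the plan of the proof. Let $Q_k$ be the largest factorial not exceeding $N_k^{c/3}$, and let $E_{j,k}$ be the average of $T^n$ over the multiples $n$ of $Q_j$ in $[0,Q_k)$. Since $E_{k,k}$ is the identity, telescoping in $j$ splits the $k$th polynomial average into $k$ pieces. The growth condition \eqref{e:growth} then helps in two ways. First, $Q_j$ is divisible by all integers up to a constant times $\lambda^{j/2}$, so Weyl's inequality makes the $j$th piece exponentially small in $j$. Second, for a fixed $s$ the number $Q_{k+s}$ is much larger than $N_k^d$. After composition with $E_{j,k+s}$, therefore, only the residues of the polynomial times modulo $Q_j$ matter, and their distribution does not depend on $k$. What is left is a Birkhoff average of a single function. The cost of replacing $E_{j,k}$ by $E_{j,k+s}$ is controlled by a power less than one of the maximal norm of the polynomial averages themselves, and it can be absorbed.

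Two of these devices are borrowed. Highly divisible moduli go back to Bourgain \cite{B88}. The closest precedent we know for our use of them is the $\ell^2$ proof of the discrete spherical maximal theorem by Lyall, Magyar, Newman and Woolfitt \cite{LMNW}, who telescope along the moduli $\operatorname{lcm}(1,\dots,2^j)$ and avoid asymptotics for the multiplier. The absorption step is the bootstrap of Nagel, Stein and Wainger \cite{NSW} and of Duoandikoetxea and Rubio de Francia \cite{DR}, which Mirek, Stein and Zorin-Kranich adapted to variational problems \cite[Section 2]{MSZ}. The observation added here is that, under \eqref{e:growth}, one chain of factorials can supply both the moduli and the lengths of the auxiliary averages.

Section~2 sets up notation, states the two classical inequalities that we quote, and introduces the operators $E_{j,k}$. Section~3 proves Theorem~\ref{t:main}.

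\section{Notation}

\subsection{General conventions}

We write $\N=\{1,2,\dots\}$, $[H]=\{1,\dots,H\}$, $e(x)=e^{2\pi ix}$ and $\|x\|_\TT=\operatorname{dist}(x,\Z)$. The symbol $\mathbb E$ denotes the average over a finite set. Functions are complex valued, and $\|\cdot\|_{p\to p}$ is the operator norm on $L^p(X)$.

The data $P,c,\lambda$ and a sequence satisfying \eqref{e:growth} are fixed from now on. The constants implicit in $\lesssim$ and $\gtrsim$ may depend on $P,c,\lambda$ and on the exponents $p,r,\rho$. They never depend on the system, on the sequence $(N_k)$, or on the indices $j,k,K$.

\subsection{Symbols and exponential sums}

Write $Tf=f\circ T$. The scalar operators below are finite sums $S=\sum_n\kappa(n)T^n$ with real coefficients. Such operators commute, and the adjoint of $S$ is obtained by replacing $T$ with $T^{-1}$. The triangle inequality and the spectral theorem give
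\begin{equation}\label{e:trivial}
\|S\|_{p\to p}\leq\sum_n|\kappa(n)|\quad(1\leq p\leq\infty),
\qquad
\|S\|_{2\to2}\leq\sup_{0<\xi\leq1}\Bigl|\sum_n\kappa(n)e(n\xi)\Bigr|.
\end{equation}
We call $\sum_n\kappa(n)e(n\xi)$ the symbol of $S$. Our only number-theoretic input is the following standard form of Weyl's inequality.

\begin{lemma}[{Weyl; see \cite[Lemma 4.4]{GT}}]\label{l:weyl}
There is a constant $C_d\geq1$ with the following property. Let $g$ be a real polynomial of degree $d$ with leading coefficient $\alpha$, let $L\in\N$, and let $0<\eta<1/2$. If $|\EE_{h\in[L]}e(g(h))|\geq\eta$, then there is an integer $q$ with
\[
1\leq q\leq\eta^{-C_d},\qquad \|q\alpha\|_\TT\leq\eta^{-C_d}L^{-d}.
\]
\end{lemma}

\subsection{Variational seminorms}

For a finite or infinite sequence $a=(a_k)$ and $1\leq\rho<\infty$, set
\[
\mathcal V^\rho(a):=\sup_{k_0<\dots<k_J}\Bigl(\sum_{i=1}^{J}|a_{k_i}-a_{k_{i-1}}|^\rho\Bigr)^{1/\rho},
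\qquad
\|a\|_{V^\rho}:=\sup_k|a_k|+\mathcal V^\rho(a).
\]
Since $\mathcal V^\rho$ decreases with $\rho$, it is enough to treat finite $\rho$. We have
\begin{equation}\label{e:Vl}
\|a\|_{V^\rho}\leq3\|a\|_{\ell^\rho}\leq3\|a\|_{\ell^1},
\end{equation}
and placing zeros in front of a sequence at most doubles its $V^\rho$ norm. For a sequence of functions, $\|\cdot\|_{L^p(V^\rho)}$ and $\|\cdot\|_{L^p(\ell^r)}$ mean that the norm in $k$ is taken first and the $L^p(X)$ norm second.

The second result we quote is the variational form of Birkhoff's theorem.

\begin{lemma}[{Jones--Kaufman--Rosenblatt--Wierdl \cite[Theorem B]{JKRW}}]\label{l:birkhoff}
Let $1<p<\infty$ and $\rho>2$. For every invertible measure-preserving transformation $U$ of $X$ and every $g\in L^p(X)$,
\[
\Bigl\|\Bigl(\frac1M\sum_{n=0}^{M-1}U^ng\Bigr)_{M\in\N}\Bigr\|_{L^p(V^\rho)}\leq C_{p,\rho}\|g\|_p .
\]
\end{lemma}

The constant does not depend on $X$ or $U$, because the inequality transfers from the shift on $\Z$ \cite{Calderon}.

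\subsection{Factorial averages}

Put $H_k:=\floor{N_k^c}$. Let $w_k\geq1$ be the largest integer with $w_k!\leq N_k^{c/3}$, and put $Q_k:=w_k!$. Fix $s\in\N$ with $c\lambda^s\geq6(d+1)$. Then
\begin{equation}\label{e:Q}
Q_k\mid Q_{k+1},\qquad Q_k^3\leq H_k,\qquad Q_k\geq w_k\gtrsim\lambda^{k/2},\qquad Q_{k+s}\gtrsim N_k^{d+1}.
\end{equation}
The first two properties are clear. The other two come from $N_k^{c/3}<(w_k+1)!$. Indeed, taking logarithms gives
\[
\lambda^k\lesssim\log N_k\lesssim(w_k+1)^2\leq4w_k^2.
\]
Also $(w_k+1)!\leq2Q_k^2$, so $Q_{k+s}\gtrsim N_{k+s}^{c/6}\geq N_k^{c\lambda^s/6}\geq N_k^{d+1}$.

For $1\leq j\leq k$ define
\[
E_{j,k}:=\EE_{\substack{0\leq n<Q_k\\ Q_j\mid n}}T^n,
\qquad\text{and put}\qquad
\Delta_1:=I,\quad \Delta_j:=I-E_{j-1,j}\quad(j\geq2).
\]
Division with remainder by $Q_j$ shows that $E_{j-1,j}E_{j,k}=E_{j-1,k}$. Hence $\Delta_jE_{j,k}=E_{j,k}-E_{j-1,k}$ for $2\leq j\leq k$. Since $E_{k,k}=I$, we obtain the identity
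\begin{equation}\label{e:telescope}
I=\sum_{j=1}^k\Delta_jE_{j,k}.
\end{equation}
Finally, $E_{j,k}$ is the Birkhoff average of length $Q_k/Q_j$ for the transformation $T^{Q_j}$. So Lemma~\ref{l:birkhoff} gives, uniformly in $j$,
\begin{equation}\label{e:E}
\bigl\|(E_{j,k}g)_{k\geq j}\bigr\|_{L^p(V^\rho)}\lesssim\|g\|_p
\qquad(1<p<\infty,\ \rho>2).
\end{equation}

\section{Variational $L^p$ bounds}

We first trim each interval so that it consists of complete periods. Let $L_k$ be the largest multiple of $Q_k$ not exceeding $H_k$. By \eqref{e:Q}, $L_k\geq Q_k^3$. Define
\[
B_k:=\EE_{h\in[L_k]}T^{P(N_k+h)}.
\]
By \eqref{e:trivial} and \eqref{e:Q},
\begin{equation}\label{e:trim}
\|A_{N_k}^{P,c}-B_k\|_{p\to p}\leq\frac{2(H_k-L_k)}{H_k}\leq\frac{2}{Q_k^{2}}\lesssim\lambda^{-k}.
\end{equation}
These errors are summable. By \eqref{e:Vl} and monotone convergence, the estimate in Theorem~\ref{t:main} therefore follows from the proposition below. The convergence statement follows in turn, since a sequence of finite $\rho$-variation is Cauchy.

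\begin{proposition}\label{p:main}
Let $1<p<\infty$ and $2<\rho<\infty$. Then, uniformly in $K\in\N$,
\[
\bigl\|(B_kf)_{k\in[K]}\bigr\|_{L^p(V^\rho)}\lesssim\|f\|_p.
\]
\end{proposition}

The proof needs three lemmas. The first says that $B_k$ nearly annihilates the range of $\Delta_j$.

\begin{lemma}\label{l:gain}
For every $1<p<\infty$ there is $\delta_p>0$, depending only on $p$ and $d$, such that
\[
\|B_k\Delta_j\|_{p\to p}\lesssim\lambda^{-\delta_pj}\qquad(1\leq j\leq k).
\]
\end{lemma}

\begin{proof}
The operator $B_k\Delta_j$ has norm at most $2$ on $L^1$ and on $L^\infty$. By the Riesz--Thorin theorem it suffices to treat $p=2$, and we may assume $j\geq2$. Let $a_d$ be the leading coefficient of $P$, and set
\[
w:=w_{j-1},\qquad \eta:=(|a_d|/w)^{1/C_d}.
\]
By \eqref{e:Q} we have $\eta\lesssim\lambda^{-j/(2C_d)}$. So by \eqref{e:trivial} it is enough to show that the symbol of $B_k\Delta_j$ is $O(\eta)$. This symbol is $m(\xi)(1-\phi(\xi))$, where
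\[
m(\xi)=\EE_{h\in[L_k]}e\bigl(\xi P(N_k+h)\bigr),
\qquad
\phi(\xi)=\EE_{\substack{0\leq n<Q_j\\ Q_{j-1}\mid n}}e(n\xi).
\]
If $\eta\geq1/2$ or $|m(\xi)|<\eta$, its modulus is at most $4\eta$.

Otherwise, apply Lemma~\ref{l:weyl} to the polynomial $h\mapsto\xi P(N_k+h)$, whose leading coefficient is $a_d\xi$. Multiplying the resulting integer by $|a_d|$, we find $q$ with
\[
1\leq q\leq w,\qquad \|q\xi\|_\TT\leq w/L_k.
\]
Now $q$ divides $w!=Q_{j-1}$, so it divides every $n$ occurring in $\phi$. For these $n$,
\[
\|n\xi\|_\TT\leq\frac nq\,\|q\xi\|_\TT\leq\frac{Q_jw}{L_k}\leq\frac{Q_k^2}{Q_k^3}\leq\frac1w.
\]
Thus $|1-\phi(\xi)|\leq2\pi/w\lesssim\eta$, as required.
\end{proof}

The second lemma says that $B_k$ and $B_j$ become indistinguishable after a long average over multiples of $Q_j$.

\begin{lemma}\label{l:periodic}
For $1<p<\infty$ and $1\leq j\leq k$,
\[
\|(B_k-B_j)E_{j,k+s}\|_{p\to p}\lesssim\lambda^{-k}.
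\]
\end{lemma}

\begin{proof}
Both $L_j$ and $L_k$ are multiples of $Q_j$, so the intervals defining $B_j$ and $B_k$ are both exactly equidistributed modulo $Q_j$. Matching residue classes, we write $B_k-B_j$ as an average of operators $T^{P(n)}-T^{P(n')}$ with $n\equiv n'\pmod{Q_j}$ and $1\leq n,n'\leq2N_k$.

For such a pair, $a=P(n)$ and $b=P(n')$ satisfy $a\equiv b\pmod{Q_j}$ and $|a-b|\lesssim N_k^d$. The operators $T^aE_{j,k+s}$ and $T^bE_{j,k+s}$ are averages over two progressions with step $Q_j$ and $Q_{k+s}/Q_j$ terms, one being the other shifted by $|a-b|/Q_j$ steps. By \eqref{e:trivial} and \eqref{e:Q},
\[
\|(T^a-T^b)E_{j,k+s}\|_{p\to p}\leq\frac{2|a-b|}{Q_{k+s}}\lesssim\frac1{N_k}\lesssim\lambda^{-k}.\qedhere
\]
\end{proof}

Now fix $K$. Let $M_p$ be the least constant in the inequality
\[
\Bigl\|\max_{k\in[K]}|B_kf|\Bigr\|_p\leq M_p\|f\|_p.
\]
It is finite, since $M_p\leq K$. For $j\in[K]$, let $\Gamma_j(p,r)$ be the norm on $L^p(\ell^r)$ of the diagonal operator
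\begin{equation}\label{e:diag}
(g_k)_{j\leq k\leq K}\longmapsto(B_k\Delta_jg_k)_{j\leq k\leq K}.
\end{equation}
The third lemma compares these quantities by the interpolation argument of \cite[p.~544]{DR}.

\begin{lemma}\label{l:vector}
If $1<p\leq r<\infty$, then $\Gamma_j(p,r)\lesssim\lambda^{-\delta_pjp/r}M_p^{1-p/r}$.
\end{lemma}

\begin{proof}
Fubini's theorem and Lemma~\ref{l:gain} give $\Gamma_j(p,p)\lesssim\lambda^{-\delta_pj}$. Next, let $g:=\max_k|g_k|$. Since $B_k$ and $E_{j-1,j}$ are positive operators,
\[
|B_k\Delta_jg_k|\leq B_k(g+E_{j-1,j}g),
\]
where the second term is absent for $j=1$. Hence $\Gamma_j(p,\infty)\leq2M_p$. The Riesz--Thorin theorem for mixed norms \cite{BP} gives $\Gamma_j(p,r)\leq\Gamma_j(p,p)^{p/r}\,\Gamma_j(p,\infty)^{1-p/r}$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
We begin by showing that, for all $1<p<\infty$ and $2<\rho<\infty$,
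\begin{equation}\label{e:reduction}
\bigl\|(B_kf)_{k\in[K]}\bigr\|_{L^p(V^\rho)}\lesssim\Bigl(1+\sum_{j=1}^K\Gamma_j(p,\rho)\Bigr)\|f\|_p.
\end{equation}
By \eqref{e:telescope}, $B_kf=\sum_{j\leq k}B_k\Delta_jE_{j,k}f$. So the left side of \eqref{e:reduction} is at most
\[
2\sum_{j=1}^K\bigl\|(B_k\Delta_jE_{j,k}f)_{j\leq k\leq K}\bigr\|_{L^p(V^\rho)}.
\]
Fix $j$. As all the operators commute,
\begin{equation}\label{e:three}
\begin{split}
B_k\Delta_jE_{j,k}f={}&E_{j,k+s}(B_j\Delta_jf)+(B_k-B_j)E_{j,k+s}\Delta_jf\\
&+B_k\Delta_j(E_{j,k}f-E_{j,k+s}f).
\end{split}
\end{equation}
We estimate each term in $L^p(V^\rho)$, with $k$ ranging over $j\leq k\leq K$.

The first term consists of Birkhoff averages of the single function $B_j\Delta_jf$. By \eqref{e:E} and Lemma~\ref{l:gain}, its norm is
\[
\lesssim\|B_j\Delta_jf\|_p\lesssim\lambda^{-\delta_pj}\|f\|_p.
\]
By \eqref{e:Vl} and Lemma~\ref{l:periodic}, the norm of the second term is
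\[
\lesssim\sum_{k\geq j}\lambda^{-k}\|f\|_p\lesssim\lambda^{-j}\|f\|_p.
\]
For the third term, write $E_{j,k}f-E_{j,k+s}f$ as a sum of $s$ consecutive differences. This gives the pointwise bound
\[
\Bigl(\sum_{k\geq j}|E_{j,k}f-E_{j,k+s}f|^\rho\Bigr)^{1/\rho}\leq s\,\mathcal V^\rho(E_{j,k}f:k\geq j).
\]
By \eqref{e:Vl}, the definition of $\Gamma_j$ and \eqref{e:E}, the third term therefore has norm $\lesssim\Gamma_j(p,\rho)\|f\|_p$. Summing over $j$ proves \eqref{e:reduction}.

Next we bound $M_p$. The $V^\rho$ norm dominates the maximum, so \eqref{e:reduction} with $\rho=2p>2$ and Lemma~\ref{l:vector} with $r=2p$ give
\[
M_p\lesssim1+\sum_{j=1}^K\Gamma_j(p,2p)\lesssim1+M_p^{1/2}.
\]
Since $M_p$ is finite, it follows that $M_p\lesssim1$ for every $1<p<\infty$, uniformly in $K$ and in the system. Inserting this in Lemma~\ref{l:vector}, we get
\begin{equation}\label{e:sum}
\sum_{j=1}^K\Gamma_j(p,r)\lesssim1
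\end{equation}
whenever $1<p\leq r<\infty$.

If instead $1<r<p<\infty$, the conjugate exponents satisfy $1<p'<r'<\infty$. The adjoint of \eqref{e:diag} is the same operator built from $T^{-1}$, acting on $L^{p'}(\ell^{r'})$. The case already proved applies to it, so \eqref{e:sum} holds for all $p,r\in(1,\infty)$. Taking $r=\rho$ in \eqref{e:sum} and using \eqref{e:reduction} completes the proof.
\end{proof}

\begin{remark}
The proof uses only two facts about the $k$th window: it consists of at least $\floor{N_k^c}$ consecutive integers, and it lies in $[1,2N_k]$. Theorem~\ref{t:main} therefore holds for any such windows, with $H_k$ denoting their lengths, and the $N_k$ need not be integers. In particular, the choice of endpoints is immaterial.
\end{remark}

\end{document}
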